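\documentclass{article}
\usepackage{fullpage}
\usepackage{algorithm,algorithmic}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\mrg}{\mathrm{merge}}

\title{Sorting under Partial Information\\ (without Graph Entropy)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In the problem of sorting under partial information, a poset $P$ on $n$ elements is given, and a hidden linear extension of $P$ must be identified by comparisons. If $P$ has $e(P)$ linear extensions, this takes at least $\log e(P)$ comparisons in the worst case. Cardinal, Fiorini, Joret, Jungers and Munro ({\em Combinatorica 33 (6), 655--697, 2013}) proved that, after $O(n^{2.5})$ preprocessing time, one can sort with $q \leq 15.09 \log e(P)$ comparisons in $O(q+n)$ time. Their proof rests on graph entropy.

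We give a short proof of this theorem from first principles, with $13.78$ in place of $15.09$. It uses no entropy, and no data structure other than arrays and lists. The main ingredient is the inequality $\prod_i i^{|C_i|} \leq \ee^n e(P)$, where $C_1, C_2, \ldots$ are obtained by repeatedly removing a longest chain from $P$. The two other algorithmic results of Cardinal et al.\ follow from variants of the same algorithm.
\end{abstract}

\section{Introduction}

\paragraph*{Problem Definition}

This paper is about the task known as {\it Sorting under Partial Information}:\medskip

{\it A set $V$ of $n$ elements carries a hidden linear order $\leqslant$, and $m$ of its relations $u<v$ are disclosed. Recover the order by comparing pairs of elements.}\medskip

The disclosed relations generate a poset $P=(V,\leqslant_P)$, and the hidden order can be any of its $e(P)$ linear extensions. As a comparison has two outcomes, every algorithm makes at least $\log e(P)$ comparisons on some input.\footnote{Logarithms are in base $2$, and $\ee = 2.718\ldots$ is Euler's number.}

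\paragraph*{Previous Results}

Fredman~\cite{F76} proved that $\log e(P)+2n$ comparisons suffice, and Kahn and Saks~\cite{KS84} that $O(\log e(P))$ suffice. Kahn and Kim~\cite{KK95} reached the latter bound in polynomial time, by means of graph entropy and the ellipsoid method. The main theorem of Cardinal, Fiorini, Joret, Jungers and Munro~\cite{SUPI} provides a deterministic algorithm that
\begin{itemize}
\item[(a)] makes $q \leq 15.09 \log e(P)$ comparisons;
\item[(b)] runs in $O(n^{2.5})$ time;
\item[(c)] needs only $O(q+n)$ time once $P$ has been preprocessed.
\end{itemize}
Their algorithm sets a longest chain aside, splits the other elements greedily into chains, merges those, and finally merges the result with the longest chain. The analysis combines a theorem on greedy approximation of the entropy of perfect graphs~\cite{POP} with a sharp inequality between entropy and $\log e(P)$. The final merge is steered by a solution of a convex program, which is repaired as answers arrive.

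Several other proofs have appeared since. Van der Hoog and Rutschmann~\cite{HR24} speed up both phases and perform the final merge by exponential search. Their analysis quotes the two entropy results just mentioned. Haeupler et al.~\cite{HHIRTT} obtain $O(\log e(P))$ comparisons in $O(m+\log e(P))$ time from a heap with the working-set property. The simplest proof of such a bound that we know is by van der Hoog, Rotenberg and Rutschmann~\cite{HRR25}. It uses a finger search tree, an order maintenance structure, and a refined volume estimate for interval orders that has no additive $O(n)$ term. These last two algorithms read the $m$ input relations while sorting, so they do not give (c). Finally, Rutschmann~\cite{R26} achieves the optimal $O(m)$ preprocessing time and $O(\log e(P))$ sorting time, through an involved new heap.

\paragraph*{Contribution}

We prove (a), (b) and (c) together, with a smaller constant and without appealing to any of the results above. The proof occupies Sections~\ref{sec:prelim}--\ref{sec:final} and ends with Theorem~\ref{thm:main}. Variants of the algorithm give the two other algorithmic results of~\cite{SUPI}; see Table~\ref{tab:results}. Our aim is simplicity, and we do not match the running times of~\cite{HHIRTT,HRR25,HR24,R26}.

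\begin{table}[h!]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
 & Global complexity & Comparisons in~\cite{SUPI} & Comparisons here\\
\hline\hline
{\bf Theorem~\ref{thm:main}} & $O(n^{2.5})$ & $\leq 15.09 \log e(P)$ & $\leq 13.78 \log e(P)$\\
\hline
End of Section~\ref{sec:final} & $O(n^2)$ & $O(\log n \cdot \log e(P))$ & $\leq (2\log n+4) \log e(P)$\\
\hline
Theorem~\ref{thm:sharp} & $O(n^{2.5})$ & $\leq (1+\varepsilon)\log e(P)+O_\varepsilon(n)$ & the same, and $\leq 8.89 \log e(P)$\\
\hline
\end{tabular}
\end{center}
\caption{\label{tab:results}The three results of~\cite{SUPI} and their counterparts. Property (c) holds in every row.}
\end{table}

\paragraph*{Outline and Key Ideas}

We keep the overall plan of~\cite{SUPI} and the final merge of~\cite{HR24}. What is new is the analysis of the greedy chains $C_1, C_2, \ldots$, which we base on the position of a chain in this sequence rather than on its size.

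Say that the elements of $C_i$ have index $i$. A fixed pattern of merges spends at most $2\log i+1$ comparisons on such an element (Section~\ref{sec:merge}). To see that this is affordable, we add up the height functions of the successive posets met by the greedy algorithm. The sum never exceeds $n$, and it jumps by at least $i$ at every element of index $i$. Thus each such element gets an interval of length $i$ inside $(0,n)$, in which it can move freely without violating $P$. This yields enough linear extensions (Section~\ref{sec:bound}), and takes the place of all the entropy results.

The index also makes the preprocessing easy. An element of index above $\sqrt n$ can afford $O(\log n)$ comparisons, so we stop after $\sqrt n$ chains, each found by a longest path computation. A similar threshold is used in~\cite{HR24} for elements of large antichains.

The final merge is handled by a direct count (Section~\ref{sec:mupi}): the positions that the searches pass over can be chosen independently, and every choice is a linear extension.

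\paragraph*{Other Related Works}

Estimating $e(P)$ by the volume of a box goes back to Kahn and Kim~\cite{KK95}, who build on Stanley~\cite{S86}. The elementary version that we use, with a box made of intervals, appears in~\cite[Section~3]{SUPI} and in~\cite{HHIRTT}. Reading a certificate off a run of the greedy algorithm is the method of~\cite{POP}. There, the weight of an element is proportional to a power of the size of its class, and the conclusion is drawn from duality for perfect graphs.

The closest relative of our inequality is due to Bochkov and Petrov~\cite{BP21}. Their lower bound can be written $\prod_i i^{c_i} \leq e(P)$, where $c_1+\cdots+c_i$ is the largest size of a union of $i$ chains. These numbers need not be the chain sizes of any decomposition of $P$. Theorem~\ref{thm:index} is an analogue for the greedy decomposition.

\section{Preliminaries}
\label{sec:prelim}

\paragraph*{Complexity Measures}

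We use the terminology of~\cite{SUPI}. An algorithm has a {\sl preprocessing phase}, which sees only $P$, followed by a {\sl sorting phase}, in which comparisons are made. Its {\sl query complexity\/} $q$ counts the comparisons, and its {\sl global complexity\/} is the time taken by both phases on a RAM with words of $\Theta(\log n)$ bits. The $m \leq n^2$ input relations need not be transitively closed.

\paragraph*{Heights and Levels}

For $U \subseteq V$, let $\chi_U$ be the indicator function of $U$. The {\sl height\/} $h_U(v)$ of an element $v \in V$ is the largest size of a chain contained in $\{u \in U : u \leqslant_P v\}$. Clearly $h_U(v) \geq \chi_U(v)$. Since $v$ can be appended to any chain lying strictly below it,
\begin{equation}
\label{eq:height}
h_U(v) \geq h_U(u) + \chi_U(v) \qquad \text{whenever } u <_P v.
\end{equation}
In fact $h_U(v) = \chi_U(v) + \max h_U(u)$, where the maximum is over the input relations $u<v$, and is $0$ if there is none. So $h_U$ can be computed in $O(n+m)$ time, in topological order. Within the same time we get a longest chain in $U$: start from an element of largest height, follow maximizing relations downwards, and keep the elements of $U$.

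We write $P-A$ for the poset induced on $V \setminus A$. The next lemma is known; the first part and its proof are those of~\cite[Lemma~1]{HRR25}.

\begin{lemma}
\label{lem:chain}
If $A$ is a longest chain of $P$, then $n-|A| \leq \log e(P)$ and $e(P-A) \leq e(P)$.
\end{lemma}

\begin{proof}
The {\sl levels\/} $L_i := \{v : h_V(v)=i\}$, for $1 \leq i \leq |A|$, partition $V$. By \eqref{eq:height}, listing them one after the other, each in any order, gives a linear extension. Hence $e(P) \geq \prod_i |L_i|! \geq \prod_i 2^{|L_i|-1} = 2^{n-|A|}$.

For the second part, every linear extension of $P-A$ is the restriction of one of $P$. Indeed, insert the elements of $A$ one at a time, each just after the last of its predecessors already present, or in front if there is none. By transitivity, it then precedes all its successors.
\end{proof}

\paragraph*{Greedy Chain Decompositions}

A {\sl greedy chain decomposition\/} of a poset is a partition into nonempty chains $C_1,\ldots,C_t$ such that each $C_j$ is a longest chain in $U_j := C_j \cup \cdots \cup C_t$. It is obtained by removing a longest chain until nothing is left. The {\sl index\/} $i(v)$ of an element $v$ is defined by $v \in C_{i(v)}$.

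\section{A Lower Bound on the Number of Linear Extensions}
\label{sec:bound}

\begin{theorem}
\label{thm:index}
For every greedy chain decomposition of a poset $P$ on $n$ elements,
$$
\prod_{v \in V} i(v) \leq \ee^n \, e(P).
$$
\end{theorem}

\begin{proof}
Let $y(v) := \sum_{j=1}^t h_{U_j}(v)$. By the greedy choice, $\chi_{U_j}(v) \leq h_{U_j}(v) \leq |C_j|$. Sum these inequalities over $j$, and do the same with \eqref{eq:height}. As $v$ lies in exactly $i(v)$ of the sets $U_j$, we get
$$
i(v) \leq y(v) \leq n,
\qquad \text{and} \qquad
y(u) \leq y(v) - i(v) \quad \text{whenever } u <_P v.
$$
So the open interval $I_v := (y(v)-i(v),\, y(v))$ is contained in $(0,n)$, and $I_u$ lies to the left of $I_v$ whenever $u <_P v$.

The box $\prod_v I_v$ has volume $\prod_v i(v)$. Almost all its points have distinct coordinates, and sorting $V$ by the coordinates of such a point gives a linear extension of $P$. By symmetry, the points of the cube $(0,n)^V$ that give any one linear order form a set of volume $n^n/n! \leq \ee^n$. Hence the box has volume at most $\ee^n e(P)$.
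\end{proof}

For example, take the poset $a <_P b >_P c <_P d$, with greedy chains $\{c,b\}$, $\{a\}$, $\{d\}$. The intervals are $I_a=(0,2)$, $I_b=(2,3)$, $I_c=(0,1)$ and $I_d=(1,4)$. Here $\prod_v i(v)=6$ and $e(P)=5$, so the factor $\ee^n$ cannot simply be dropped.

\section{Merge Sort}
\label{sec:merge}

For sorted linked lists $X$ and $Y$, let $\mrg(X,Y)$ be their ordinary merge. It compares the two heads and outputs the smaller one, until one list is empty, and then attaches the other list in constant time. It makes at most $|X|+|Y|$ comparisons. Algorithm~\ref{alg:tree} merges several chains by arranging them like the nodes of a binary heap.

\begin{algorithm}[h!]
\caption{Merging disjoint nonempty chains $D_1,\ldots,D_s$ (the list $S_j$ is empty for $j>s$)}
\label{alg:tree}
\begin{algorithmic}
\FOR{$j = s, s-1, \ldots, 1$}
\STATE $S_j \gets \mrg\big(D_j,\ \mrg(S_{2j},S_{2j+1})\big)$
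\ENDFOR
\RETURN $S_1$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:tree}
Algorithm~\ref{alg:tree} sorts $D_1 \cup \cdots \cup D_s$ with $q \leq \sum_j |D_j| (2\log j+1)$ comparisons, in $O(q+n)$ time.
\end{lemma}

\begin{proof}
An element of $D_j$ takes part in one merge at step $j$, and in two at each of the $\lfloor \log j \rfloor$ steps $\lfloor j/2 \rfloor, \lfloor j/4 \rfloor, \ldots, 1$. This gives the bound on $q$. There are $2s \leq 2n$ merges, and each takes constant time plus constant time per comparison.
\end{proof}

The numbers $2\lfloor \log j \rfloor+1$ are the codeword lengths of Elias's $\gamma$-code~\cite{E75}.

\section{Merging under Partial Information}
\label{sec:mupi}

Let $A$ be a chain $a_1 <_P \cdots <_P a_{|A|}$ stored in an array, with the function $h_A$ precomputed. Suppose that the $k := n-|A|$ other elements have been sorted into a list $B$, say $b_1 < \cdots < b_k$. It remains to find, for each $j$, the number $\rho_j$ of elements of $A$ that are smaller than $b_j$ in the hidden order.

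Put $\rho_0 := 0$. We have $\rho_j \geq \rho_{j-1}$. We also have $\rho_j \geq h_A(b_j)$, because $a_i <_P b_j$ holds exactly when $i \leq h_A(b_j)$. Algorithm~\ref{alg:gallop}, which is the merge of van der Hoog and Rutschmann~\cite{HR24}, starts an exponential search~\cite{BY76} from the better of these two bounds.

\begin{algorithm}[h!]
\caption{Merging the chain $A$ with the sorted list $B$}
\label{alg:gallop}
\begin{algorithmic}
\FOR{$j = 1, \ldots, k$}
\STATE $\sigma_j \gets \max\{\rho_{j-1},\, h_A(b_j)\}$
\STATE find $d_j := \rho_j-\sigma_j+1$ by testing ``$d_j \geq x$'' for $x=2,4,8,\ldots$ until a test fails, and then bisecting
\ENDFOR
\RETURN the interleaving of $A$ and $B$ in which each $b_j$ follows exactly $\rho_j$ elements of $A$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:gallop}
Algorithm~\ref{alg:gallop} finds the hidden order with $q \leq 2\log e(P)+k$ comparisons, in $O(q+n)$ time.
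\end{lemma}

\begin{proof}
For $x \geq 2$, the test ``$d_j \geq x$'' is the comparison ``$a_{\sigma_j+x-1} < b_j$''; it fails without a comparison if the subscript exceeds $|A|$. Let $g := \lfloor \log d_j \rfloor$. Doubling takes $g+1$ tests and leaves $2^g$ candidates, so bisecting takes $g$ more. Hence
\begin{equation}
\label{eq:gallop}
q \leq \sum_{j=1}^k (2\log d_j+1).
\end{equation}
At least $g$ of these $2g+1$ tests succeed, and thus are actual comparisons. So the time is $O(q+n)$.

It now suffices to show that $\prod_j d_j \leq e(P)$. Choose integers $x_j$ with $\sigma_j \leq x_j \leq \rho_j$, in any of the $\prod_j d_j$ possible ways. Since $x_{j-1} \leq \rho_{j-1} \leq \sigma_j \leq x_j$, there is an interleaving of $A$ and $B$ in which each $b_j$ follows exactly $x_j$ elements of $A$. It respects the relations of $P$ inside $A$ and inside $B$. If $a_i <_P b_j$, then $i \leq h_A(b_j) \leq x_j$, so $a_i$ comes first. If $b_j <_P a_i$, then $i > \rho_j \geq x_j$, so $b_j$ comes first. Thus every choice gives a linear extension of $P$, and distinct choices give distinct extensions.
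\end{proof}

\section{The Final Algorithm}
\label{sec:final}

Algorithm~\ref{alg:main} assembles the two merging procedures. Its parameter $r$ is the number of greedy chains that are actually computed.

\begin{algorithm}[h!]
\caption{Sorting under partial information}
\label{alg:main}
\begin{algorithmic}
\STATE \COMMENT{\textit{Preprocessing phase}}
\STATE find a longest chain $A$ of $P$ and compute $h_A$
\STATE find the first $r$ chains of a greedy chain decomposition of $P-A$ (all of them, if there are fewer)
\STATE let $D_1,\ldots,D_s$ be these chains, in order, followed by the other elements of $P-A$ as singletons
\STATE \COMMENT{\textit{Sorting phase}}
\STATE merge copies of $D_1,\ldots,D_s$ into a list $B$ with Algorithm~\ref{alg:tree}
\STATE merge $A$ and $B$ with Algorithm~\ref{alg:gallop}, and return the result
\end{algorithmic}
\end{algorithm}

\begin{theorem}
\label{thm:main}
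With $r=\lfloor \sqrt n \rfloor$, Algorithm~\ref{alg:main} makes $q \leq 13.78 \log e(P)$ comparisons. Its global complexity is $O(n^{2.5})$, and its sorting phase takes $O(q+n)$ time.
\end{theorem}

\begin{proof}
Let $k := n-|A|$. For the analysis only, carry the greedy chain decomposition of $P-A$ to its end, and let $i(v)$ be the index of $v$ in it. Theorem~\ref{thm:index} applied to $P-A$, together with $e(P-A) \leq e(P)$, gives
\begin{equation}
\label{eq:index}
\sum_{v \notin A} \log i(v) \leq \log e(P) + k \log \ee.
\end{equation}
Let $v \in D_j$. If $i(v) \leq r$, then $j=i(v)$. Otherwise $i(v) > \sqrt n$, while $j \leq n$. In both cases $j \leq i(v)^2$. Therefore,
\begin{align*}
q &\leq \sum_{v \notin A} \big(4\log i(v)+1\big) + 2\log e(P) + k && \text{(Lemmas~\ref{lem:tree} and~\ref{lem:gallop})}\\
&\leq 6 \log e(P) + (2+4\log \ee)\,k && \text{(by \eqref{eq:index})}\\
&\leq (8+4\log \ee) \log e(P) && \text{(Lemma~\ref{lem:chain}),}
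\end{align*}
and $8+4\log \ee < 13.78$.

The preprocessing phase computes at most $r+2$ height functions, so it takes $O(\sqrt n\,(n+m)) = O(n^{2.5})$ time. By Lemmas~\ref{lem:tree} and~\ref{lem:gallop}, the sorting phase takes $O(q+n)$ time, which is $O(n \log n)$ because $e(P) \leq n!$.
\end{proof}

The quadratic result of~\cite{SUPI} is the case $r=0$. The preprocessing then takes $O(n+m)$ time, and the three lemmas give $q \leq k(2\log n+1)+2\log e(P)+k \leq (2\log n+4)\log e(P)$. Lemma~\ref{lem:tree} and \eqref{eq:gallop} also give $q=O(n\log n)$, so the global complexity is $O(n^2)$.

\section{Reducing the Query Complexity}
\label{sec:sharp}

The remaining algorithmic result of~\cite{SUPI} also follows from \eqref{eq:index}, if we compute all the greedy chains $C_1,\ldots,C_t$ and merge them along a Huffman tree, as is done there. We need one textbook fact~\cite[Chapter~5]{CT06}. Huffman's algorithm builds, in $O(t \log t)$ time, a binary tree with leaves $C_1,\ldots,C_t$ whose depths $\delta_i$ satisfy $\sum_i |C_i|\,\delta_i \leq \sum_i |C_i|\,\lambda_i$ for all positive integers $\lambda_1,\ldots,\lambda_t$ with $\sum_i 2^{-\lambda_i} \leq 1$.

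\begin{theorem}
\label{thm:sharp}
There is an algorithm with global complexity $O(n^{2.5})$ and an $O(q+n)$ sorting phase such that $q \leq 8.89 \log e(P)$ and, for every $\varepsilon>0$, also $q \leq (1+\varepsilon)\log e(P) + O_\varepsilon(n)$.
\end{theorem}

\begin{proof}
Run Algorithm~\ref{alg:main} with $r=n$, finding the chains as in Appendix~\ref{app:greedy}. Build their Huffman tree during preprocessing, and replace Algorithm~\ref{alg:tree} by one ordinary merge at each inner node of this tree. The time bounds follow as before. Sorting $P-A$ now takes at most $\sum_i |C_i|\,\lambda_i$ comparisons, for any $\lambda_i$ as above.

First take $\lambda_i := 2\lfloor \log i \rfloor+1$, for which $\sum_{i \geq 1} 2^{-\lambda_i}=1$. By \eqref{eq:index} and Lemmas~\ref{lem:gallop} and~\ref{lem:chain},
$$
q \leq 4\log e(P) + (2+2\log \ee)\,k \leq (6+2\log \ee)\log e(P) \leq 8.89 \log e(P).
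$$

Next take $\lambda_i := \lceil (1+\varepsilon)\log i + \log(1+1/\varepsilon) \rceil$, which is allowed since $\sum_{i \geq 1} i^{-1-\varepsilon} \leq 1+1/\varepsilon$. By \eqref{eq:index}, sorting $P-A$ takes at most $(1+\varepsilon)\log e(P)+O_\varepsilon(n)$ comparisons. In the final merge, $\log d_j \leq d_j-1 \leq \rho_j-\rho_{j-1}$, so by \eqref{eq:gallop} it takes at most $2|A|+k \leq 2n$ comparisons.
\end{proof}

\appendix

\section{Computing All the Greedy Chains}
\label{app:greedy}

The following statement is used only for Theorem~\ref{thm:sharp}. It is proved in~\cite{SUPI} by maintaining the levels under deletions. We proceed instead in rounds, in the manner of Hopcroft and Karp~\cite{HK73}.

\begin{proposition}
A greedy chain decomposition of $P$, or of any induced subposet, can be computed in $O(n^{2.5})$ time.
\end{proposition}

\begin{proof}
As in~\cite{SUPI}, we first close the input transitively if necessary. This takes $O(\log n)$ products of $n \times n$ matrices, each computable in $O(n^{2.38})$ time~\cite{CW90}.

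At the start of a round, let $L_1,\ldots,L_h$ be the levels of the poset that remains. Form a digraph with an arc from $v \in L_i$ to $u \in L_{i-1}$ whenever $u <_P v$. The chains of size $h$ are exactly the paths from $L_h$ to $L_1$. We maintain a current path, and whenever it is empty we restart it at a vertex of $L_h$ that is still in the digraph. The round ends when there is no such vertex. With $v$ the last vertex of the current path, a step is as follows.
\begin{enumerate}
\item If $v \in L_1$, output the path as the next chain, delete its vertices from the digraph and from the poset, and empty the path.
\item Otherwise, if some arc leads from $v$ to a vertex still in the digraph, extend the path along it.
\item Otherwise, delete $v$ from the path and from the digraph, but not from the poset.
\end{enumerate}
No arc has to be examined twice, because the search returns to its tail only after its head has been deleted. So a round takes $O(n^2)$ time. Each chain output has size $h$, and hence is a longest chain at that moment.

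Consider any path from $L_h$ to $L_1$ in the initial digraph of the round. At least one of its vertices gets deleted, namely the one in $L_h$. The first step that deletes one of them finds the path intact, so it is not of the third kind. Thus the path meets an output chain. Consequently the round outputs at least one chain of size $h$, and leaves none. The values of $h$ in different rounds are therefore distinct and sum to at most $n$, so there are at most $\sqrt{2n}$ rounds.
\end{proof}

\end{document}
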